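\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,stmaryrd,cmll,hyperref}

\newcommand{\catc}{\mathcal{C}}
\newcommand{\caus}[1]{\mathrm{Caus}[#1]}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\two}{\mathbf{2}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A complete logic for causal consistency with additives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\caus{-}$ construction turns a theory of unnormalised processes into a category of higher-order causal processes. Simmons and Kissinger proved that a proof-net criterion extending pomset logic decides which fixed wirings are causally consistent in it. They left open the additive connectives, which describe classical choice and control. We solve this problem. For an arbitrary formula over $\otimes,<,\parr,\oplus,\times$, a set of linkings is causally consistent iff it satisfies resolution, acyclicity, and a toggling condition on pairs of linkings. The answer is the same for every base category and every non-degenerate interpretation of the atoms, however small. We then prove full completeness: the dinatural families of causal states are exactly the weighted proof-nets, and the proof-nets are the ones with integer weights. Proof-nets are closed under cut, correctness is coNP-complete, and provability is NEXP-complete. We finish by showing that independence from the interpretation is lost if either fractional weights or union types are allowed.
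\end{abstract}

\section{Introduction}

\textit{Causal consistency} asks that a network of black boxes never produce a paradox: whichever processes of the advertised types are put in the boxes, the closed diagram must occur with probability $1$. The $\caus{-}$ construction \cite{KU19,SK22} makes this a question of typing, in classical and quantum theory alike. Simmons and Kissinger answered it for fixed wirings \cite[Theorem 4.9]{SK24}. Their formulae are built from the multiplicatives $\otimes,<,\parr$ and are \textit{balanced}, meaning that each atom occurs once positively and once negatively. The unique wiring of such a formula is consistent iff all of its switching graphs are acyclic.

Many networks are not fixed in advance, since their wires are routed according to classical data obtained along the way. Acyclicity then stops being the whole story. In the Lugano process \cite{BW16}, three parties each receive a bit $y_i$ and return a bit $c_i$, where
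\begin{equation}\label{eq:lugano}
y_1=(1-c_2)c_3,\qquad y_2=(1-c_3)c_1,\qquad y_3=(1-c_1)c_2 .
\end{equation}
Each party can influence both of the others, and yet no local strategies lead to a paradox. Choice and control of this kind are expressed in $\caus{\catc}$ by the coproduct $\oplus$ and the product $\times$. Extending the logic to these \textit{additives} is left unsolved in \cite[Section 4.4]{SK24}.

The first contribution of this paper is such an extension (Theorem~\ref{thm:main}). It covers all formulae, balanced or not. A candidate proof is a set of wirings, one for each setting of the controls. Besides acyclicity of each wiring, the criterion asks that any two wirings differ at some control which is not itself downstream of another difference between them.

The delicate point is that the criterion is necessary under \textit{each} non-degenerate interpretation of the atoms. Wirings of small systems satisfy linear relations, so the paradoxes caused by different wirings might cancel. They really do cancel for random mixtures of wirings (Section~\ref{sec:limits}). We show that this never happens for deterministic control, because a minimal paradox is very rigid.

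The second contribution is a full completeness theorem (Theorem~\ref{thm:full}). Every family of causal states that is dinatural in the atoms is a unique weighted sum of wirings, and the possible weights are the solutions of an explicit finite linear system. We also prove closure under cut and determine the complexity of correctness and of provability.

\subsection{Related Work}

The closest work is \cite{SK24}; see also Simmons' thesis \cite{Sim24}. Its logic extends Retor\'e's pomset logic \cite{Ret97}, and Hirata and Tsukada \cite{HT26} use a weaker, intuitionistic variant to type quantum control. Our linear algebra follows the decomposition of higher-order types into labelled subspaces used in \cite{BP19,ABP24,HO26,Jen24}. We are not aware of an earlier consistency criterion covering additives together with atoms.

Sets of linkings, the resolution condition and the idea of toggling are due to Hughes and van Glabbeek \cite{HvG05}. Their condition ranges over all subsets of linkings and captures the sequent calculus of multiplicative-additive linear logic. Tranquilli \cite{Tra08} weakened it to capture correctness in hypercoherences, and Blute, Hamano and Scott \cite{BHS05} proved dinatural full completeness for a glued category of hypercoherences. Our condition involves only pairs, and it accepts non-sequential processes such as \eqref{eq:lugano}. Horne \cite{Hor15} added additives to BV, obtaining a PSPACE-complete logic.

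One atom-free case of our theorem is known (Example~\ref{ex:lugano}). Dourdent et al.\ \cite[Theorem 7]{D26} characterise classical process functions by completeness and pairwise exclusivity, and also discuss a Fourier criterion. For bits, the pairwise condition is the Szab\'o--Welzl condition for unique sink orientations \cite{SW01}. The parity phenomenon behind our rigidity argument was found for pseudo unique sink orientations by Bosshard and G\"artner \cite{BG17}. Routed circuits \cite{V22} give sufficient conditions for consistency in a different setting, where control may be coherent.

\section{The $\caus{-}$ Construction}\label{sec:caus}

Fix a non-trivial additive precausal category $\catc$ \cite[Definition 2.2]{SK24}. Examples are matrices over $\mathbb R^+$ or $\mathbb R$, and completely positive maps between finite-dimensional C*-algebras. We use the following consequences of the axioms \cite{SK22}, \cite[Section 2]{SK24}.

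\begin{enumerate}
\item[(A1)] $\catc$ embeds faithfully in its subtractive closure, preserving the compact structure and biproducts. There the scalars form a field $K$, and every object has a finite basis with a dual basis. We therefore view an object $A$ as a finite-dimensional $K$-vector space $V_A$, and call a linear map \textit{positive} if it comes from $\catc$. Non-zero positive scalars have positive inverses. The dimension $n$ of $I^{\oplus n}$ is invertible, so $K$ has characteristic $0$.
\item[(A2)] Every object has a discarding effect and, by transposition, a uniform state, both compatible with $\otimes$. Any vector becomes positive after adding a suitable positive multiple of the uniform state.
\end{enumerate}

For a set $c$ of positive vectors, $c^*$ is the set of positive functionals equal to $1$ on $c$. The set $c$ is \textit{flat} if $c$ contains a non-zero positive multiple of the uniform state and $c^*$ contains such a multiple of discarding.

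\begin{enumerate}
\item[(A3)] If $c$ is flat, then $c^{**}$ is the set of positive vectors in the affine hull $\aff(c)$.
\end{enumerate}

An object of $\caus{\catc}$ is a pair $\A=(A,c_\A)$ with $c_\A=c_\A^{**}$ flat. Its \textit{states} are the elements of $c_\A$ and its \textit{effects} are those of $c_\A^*$. The morphisms, or \textit{causal} maps, are the positive maps that preserve states. An object is \textit{first-order} if it has exactly one effect. The unit is $\mathbf I=(I,\{1\})$, the dual is $\A^*=(A^*,c_\A^*)$, and the connectives are given by
\begin{align*}
c_{\A\otimes\B}&=\{a\otimes b\mid a\in c_\A,\ b\in c_\B\}^{**}, & \A\parr\B&=(\A^*\otimes\B^*)^*,\\
c_{\A\oplus\B}&=\big((c_\A\times\{0\})\cup(\{0\}\times c_\B)\big)^{**}, & c_{\A\times\B}&=c_\A\times c_\B .
\end{align*}
The states of $\A<\B$ are the positive $h\in V_A\otimes V_B$ for which $(1\otimes\pi)h$ is one and the same state of $\A$ for all $\pi\in c_\B^*$. All five connectives are functorial, and $\oplus$ and $\times$ are the coproduct and product. We write $\mathbf n$ for the \textit{classical} first-order object $\mathbf I\oplus\dots\oplus\mathbf I$ with $n$ summands. Its point states are written $\delta_k$, with dual basis $\delta_k^*$.

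\section{Signs and Signalling Orders}\label{sec:signs}

This section reduces membership of a type to the vanishing of certain components of a tensor. Proofs throughout the paper are given in the appendices.

\subsection{Splittings}

\begin{definition}
A \textit{splitting} of $\A$ consists of a state $u$ (the \textit{base state}), an effect $e$, and a decomposition $V_A=V^0\oplus V^+\oplus V^-$ such that
\[
V^0=Ku,\qquad \aff(c_\A)=u+V^+,\qquad \ker e=V^+\oplus V^- .
\]
\end{definition}

Any state and effect extend to a splitting. We think of $V^+$ as the directions in which the process can vary, and of $V^-$ as those in which its environment can vary. Order the signs as ${-},0,{+}$ from least to greatest. Let $0$ be neutral for each multiplicative, and for non-zero signs $a,b$ put
\[
a\otimes b=\min(a,b),\qquad a\parr b=\max(a,b),\qquad (a<b)=b .
\]

\begin{restatable}{lemma}{LemSplit}\label{lem:split}
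The dual of a splitting of $\A$, with $+$ and $-$ exchanged and $u$ and $e$ exchanged, is a splitting of $\A^*$. For $\Box\in\{\otimes,<,\parr\}$, splittings of $\A$ and $\B$ give a splitting of $\A\,\Box\,\B$ with $u=u_\A\otimes u_\B$, $e=e_\A\otimes e_\B$ and $V^\sigma=\bigoplus_{a\Box b=\sigma}V_\A^a\otimes V_\B^b$.
\end{restatable}

In particular, $V^+=0$ iff there is a single state, and $V^-=0$ iff the object is first-order. We always split $\two$ with $u=\delta_0$, so that $V^+=K(\delta_1-\delta_0)$, and we give $\two^*$ the dual splitting.

\subsection{Events and Their Orders}

\begin{definition}
Each variable $X$ is declared \textit{regular} or \textit{first-order}. Formulae are given by
\[
F,G::=X\mid X^*\mid I\mid F\otimes G\mid F<G\mid F\parr G\mid F\oplus G\mid F\times G ,
\]
with negation defined by De Morgan duality. An \textit{interpretation} $\Phi$ sends variables to objects, and first-order variables to first-order objects. It extends to formulae in the evident way. It is \textit{FO-respecting} if every $\Phi(X)$ has more than one state and, for regular $X$, more than one effect.
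\end{definition}

This is the notion of \cite{SK24} with its non-degeneracy assumption made explicit. A variable whose object has a single state can be dualised or replaced by $I$.

A \textit{literal} is a leaf of the syntax tree labelled $X$ or $X^*$. It is a \textit{first-order input} if it is labelled $X^*$ with $X$ first-order. We call $\oplus$-vertices \textit{choices} and $\times$-vertices \textit{controls}, since the former are resolved by the process and the latter by its environment. Their two \textit{branches} are numbered $0$ and $1$. The \textit{events} of $F$ are its literals, choices and controls.

\begin{definition}
An \textit{orientation} $s$ declares one argument of each $\otimes$-vertex to be the earlier one. At a $<$-vertex the left argument is earlier. For events $x,y$ we write $x\prec_s y$, and say that $x$ is \textit{below} $y$, if either
\begin{itemize}
\item $x$ is a choice or control and $y$ lies inside one of its branches; or
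\item $x$ is in the earlier and $y$ in the later argument of a $\otimes$- or $<$-vertex.
\end{itemize}
\end{definition}

This is a strict partial order. It describes one way in which the environment can signal between events.

Let $\widehat{\mathbf F}$ be the object obtained from $\Phi(F)$ by recursively replacing $\A\oplus\B$ with $\two<(\A\parr\B)$, and $\A\times\B$ with $\two^*<(\A\parr\B)$. Its carrier has one tensor factor for each event. After splitting each $\Phi(X)$, a vector has one component for each assignment of signs to events. Define $j:\Phi(F)\to\widehat{\mathbf F}$ recursively by functoriality and the maps
\begin{equation}\label{eq:j}
(a,b)\mapsto\delta_0\otimes a\otimes u_\B+\delta_1\otimes u_\A\otimes b
\end{equation}
at choices, using $\delta_k^*$ in place of $\delta_k$ at controls. Thus $j$ records each branch in a bit and fills the other branch with base states.

\begin{restatable}{lemma}{LemOrder}\label{lem:order}
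A positive vector $x$ is a state of $\Phi(F)$ iff both of the following hold.
\begin{enumerate}
\item The component of $jx$ with all signs $0$ is the product of the base states.
\item The component of $jx$ vanishes at every non-zero sign assignment for which, under some orientation, each $+$ event is below a $-$ event.
\end{enumerate}
\end{restatable}

\section{Logical Characterisation}\label{sec:logic}

\subsection{Additive Causal Proof-Nets}

\begin{definition}
A \textit{resolution} of $F$ is a subtree obtained by starting at the root and keeping both arguments of each multiplicative vertex reached and exactly one branch of each additive vertex reached. A \textit{linking} $\lambda$ is a resolution together with disjoint \textit{links}, each joining a literal $X$ to a literal $X^*$. The links must cover all literals of the resolution, except possibly some first-order inputs.

A \textit{setting} $c$ assigns a bit $c_i$ to every control $i$ of $F$. A linking \textit{lies on} $c$ if it takes branch $c_i$ at each control $i$ that it contains.
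\end{definition}

The carrier of $\Phi(F)$ is the direct sum, over all resolutions, of the tensor product of their literals. Let $\sem\lambda^\Phi$ be the vector in the summand of $\lambda$ that has a cup on each link and discards each unlinked input by its unique effect. A \textit{weighting} $w$ assigns a positive scalar $w_\lambda$ to each linking (zero is allowed), and we put $\sem w^\Phi=\sum_\lambda w_\lambda\sem\lambda^\Phi$. A set $\theta$ of linkings is identified with its indicator weighting. We say that $w$ is \textit{causally consistent under $\Phi$} if $\sem w^\Phi\in c_{\Phi(F)}$.

\begin{definition}
A \textit{switching} $s$ is an orientation together with a direction for each pair of dual literals. First-order pairs must be directed from $X^*$ to $X$. The graph $G_s(\lambda)$ has the events of $\lambda$ as vertices, an \textit{order edge} $x\to y$ whenever $x\prec_s y$, and the links of $\lambda$ directed by $s$. The graph $G_s(\lambda,\lambda')$ is its subgraph of events, order edges and links common to $\lambda$ and $\lambda'$.

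An additive vertex is \textit{toggled} by $\lambda,\lambda'$ if both contain it and they take different branches. A \textit{discrepancy} is either a toggled choice, or a common literal that is not a first-order input and has different partners in $\lambda$ and $\lambda'$.
\end{definition}

\begin{definition}\label{def:net}
A set $\theta$ of linkings is an \textit{additive causal proof-net}, or just a \textit{proof-net}, if it satisfies:
\begin{enumerate}
\item[(N1)] \textit{Resolution.} Exactly one member $\lambda_c$ of $\theta$ lies on each setting $c$.
\item[(N2)] \textit{Acyclicity.} $G_s(\lambda)$ is acyclic for all $\lambda\in\theta$ and all switchings $s$.
\item[(N3)] \textit{Toggling.} For all distinct $\lambda,\lambda'\in\theta$ and all switchings $s$, some toggled control is not reachable in $G_s(\lambda,\lambda')$ from any discrepancy.
\end{enumerate}
\end{definition}

Discrepancies are the places where the environment can tell two runs apart. If it could pass that knowledge to every toggled control, it could make each run bring about its own setting. Condition (N3) rules this out.

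\begin{example}
Let $X$ be first-order and consider $X^*\parr X^*\parr\big((X\parr X)\,\Box\,(I\times I)\big)$. Take the two linkings that swap the wires or not according to the control. Both literals $X$ are discrepancies. This is a proof-net for $\Box=\parr$. It is not one for $\Box\in\{<,\otimes\}$, where the control may be set after reading the outputs.
\end{example}

\begin{example}\label{ex:lugano}
For $\bigparr_{i=1}^n\big((I\oplus I)<(I\times I)\big)$, a set satisfying (N1) is a function $c\mapsto y(c)$ on $\{0,1\}^n$. Condition (N3) says that for $c\ne c'$ there is an $i$ with $c_i\neq c_i'$ and $y_i(c)=y_i(c')$. This is the pairwise condition of \cite{SW01,D26}, and \eqref{eq:lugano} satisfies it.
\end{example}

\subsection{Weighted Proof-Nets}

We reach the main theorem through a linear criterion that applies to all weightings.

\begin{definition}
An \textit{arc} $m\to o$ is an ordered pair of dual literals in which $o$ is not a first-order input. Its \textit{tail} is $m$ and its \textit{tip} is $o$. A \textit{mark} is an arc or a choice, and a choice is its own tip. A linking \textit{exhibits} an arc if it links its two ends. It exhibits a choice if it contains that choice and takes branch $1$.

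A \textit{pattern} $\xi$ is a set of marks whose arcs are pairwise disjoint. We write $\xi'\approx\xi$ if the two patterns have the same tips and the same tails. For a set $D$ of controls, $(\xi,D)$ is a \textit{feedback pair} if $\xi\cup D\neq\emptyset$ and, under some orientation, each tip of $\xi$ is below a tail of $\xi$ or an element of $D$.
\end{definition}

Given $w$, let $f_\xi(c)$ be the total weight of the linkings that lie on $c$ and exhibit every mark of $\xi$. Write $\Delta_if(c)=f(c[i:=1])-f(c[i:=0])$ and $\Delta_D=\prod_{i\in D}\Delta_i$.

\begin{definition}
A weighting is a \textit{weighted proof-net} if
\begin{enumerate}
\item[(W1)] $f_\emptyset(c)=1$ for all $c$; and
\item[(W2)] $\Delta_Df_\xi=0$ for every feedback pair $(\xi,D)$.
\end{enumerate}
We also consider the weaker condition
\begin{enumerate}
\item[(W2$'$)] $\sum_{\xi'\approx\xi}\Delta_Df_{\xi'}=0$ for every feedback pair $(\xi,D)$.
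\end{enumerate}
\end{definition}

Call $\Phi$ \textit{large} if $\dim V^+$ for every variable, and $\dim V^-$ for every regular variable, is at least the number of literals of $F$. The objects $\mathbf n$ and $\mathbf n^*\parr\mathbf n$ provide large interpretations.

\begin{restatable}{proposition}{PropLinear}\label{prop:linear}
Let $w$ be a weighting.
\begin{enumerate}
\item[(a)] If (W1) and (W2) hold, then $w$ is consistent under every interpretation.
\item[(b)] If $w$ is consistent under some FO-respecting $\Phi$, then (W1) and (W2$'$) hold.
\item[(c)] If $w$ is consistent under some large $\Phi$, then (W1) and (W2) hold.
\end{enumerate}
\end{restatable}

\subsection{Characterising Causal Linkings}

The gap between (W2) and (W2$'$) is the possible cancellation described in the introduction. For sets of linkings the gap closes. In a minimal violation of (W2), each control turns out to be fed by a single varying mark along wires that never change. A parity constraint then prevents these marks from being rewired among themselves, so that only one term of (W2$'$) survives.

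\begin{restatable}{proposition}{PropSets}\label{prop:sets}
For a set $\theta$ of linkings, the following are equivalent:
\begin{enumerate}
\item[(1)] $\theta$ is a proof-net;
\item[(2)] $\theta$ satisfies (W1) and (W2);
\item[(3)] $\theta$ satisfies (W1) and (W2$'$).
\end{enumerate}
\end{restatable}

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
Let $\theta$ be a set of linkings of any formula $F$, and let $\Phi$ be any FO-respecting interpretation in $\caus\catc$. Then $\theta$ is causally consistent under $\Phi$ iff $\theta$ is an additive causal proof-net.
\end{restatable}

A balanced multiplicative formula has one linking, which denotes the contraction morphism of \cite{SK24} up to transposition. Only (N2) then has any content, and Theorem~\ref{thm:main} specialises to \cite[Theorem 4.9]{SK24} with a different presentation of switchings. Our proof does not use that theorem.

\subsection{Full Completeness}

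So far we have assumed that a process is given by wirings. We now show that every process which is uniform in the atoms has this form.

\begin{definition}
A \textit{dinatural family} for $F$ is a choice of a state $\eta_\Phi\in c_{\Phi(F)}$ for every interpretation $\Phi$, subject to the following condition. Suppose $\Phi$ and $\Psi$ agree except at $X$, and $g:\Phi(X)\to\Psi(X)$ is causal. Then applying $g$ at all literals $X$ of $\eta_\Phi$ gives the same vector as applying $g^*$ at all literals $X^*$ of $\eta_\Psi$.
\end{definition}

\begin{restatable}{theorem}{ThmFull}\label{thm:full}
The map $w\mapsto(\sem w^\Phi)_\Phi$ is a bijection from the weighted proof-nets of $F$ to its dinatural families. A family comes from a proof-net iff its entries are natural numbers whenever all variables are interpreted by classical objects $\mathbf n$.
\end{restatable}

This extends the uniqueness result \cite[Lemma 5.2]{SK24} for balanced formulae. It also shows that classical and quantum theory have the same dinatural families, since both have $\mathbb R^+$ as their positive scalars. The weights cannot be dropped, even if we only ask whether a family exists.

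\begin{example}
With first-order variables and bits $x,y,a,b$, consider
\[
\Big(\big(\textstyle\prod_x\bigoplus_aA_{xa}^*\big)\otimes\big(\prod_y\bigoplus_bB_{yb}^*\big)\Big)\parr\textstyle\bigoplus_{a+b\equiv xy}(A_{xa}\parr B_{yb}),
\]
where $\prod$ stands for $\times$ and $\equiv$ is congruence modulo $2$. There is one linking for each solution of $a+b\equiv xy$. Give each of them weight $\frac12$. The last factor is first-order, so consistency can be checked by discarding it. What remains is the image of the Popescu--Rohrlich box \cite{PR94}, a state of $(\two\times\two)\otimes(\two\times\two)$, under causal maps that insert discarding effects. Hence the formula has a dinatural family.

It has no proof-net. Applying (N3) to settings that differ in one bit forces $a$ to depend only on $x$, and $b$ only on $y$. No such functions satisfy $a+b\equiv xy$ for all $x,y$.
\end{example}

\section{Discussion}\label{sec:discussion}

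\subsection{Cut Elimination}

Say that linkings $\lambda$ of $F\parr G$ and $\mu$ of $G^*\parr H$ \textit{match} if they take the same branches in $G$ and $G^*$. Join the corresponding literals of $G$ and $G^*$ and follow the resulting paths. This gives a linking $\lambda;\mu$ of $F\parr H$, possibly with some closed loops. A path that ends at a discarded input leaves its starting input unlinked.

\begin{restatable}{proposition}{PropCut}\label{prop:cut}
Let $\theta$ and $\theta'$ be proof-nets of $F\parr G$ and $G^*\parr H$. No matching pair creates a loop, and the linkings $\lambda;\mu$ form a proof-net of $F\parr H$. It denotes the composite of $\sem\theta^\Phi$ and $\sem{\theta'}^\Phi$.
\end{restatable}

\subsection{Complexity}

Checking a given network is no harder than in the multiplicative case. Finding one is much harder, because the non-signalling constraint of $\otimes$ expresses games with imperfect information in the style of Peterson and Reif \cite{PR79}.

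\begin{restatable}{theorem}{ThmComplexity}\label{thm:complexity}
Deciding whether a given set of linkings is causally consistent under FO-respecting interpretations is coNP-complete. Deciding whether a formula has a proof-net is NEXP-complete, even without first-order variables.
\end{restatable}

For comparison, provability in pomset logic is $\Sigma_2^p$-complete \cite{NS23}. Unless $\mathrm{PSPACE}=\mathrm{NEXP}$, no calculus with polynomial-space proof search has the same theorems as additive causal logic.

\subsection{Limits of Interpretation-Independence}\label{sec:limits}

One might hope to extend Theorem~\ref{thm:main} to arbitrary weightings, or to the union types of \cite{SK24}, defined by $c_{\A\cup\B}=(c_\A\cup c_\B)^{**}$. Neither extension is possible, whatever criterion is used.

\begin{restatable}{proposition}{PropLimits}\label{prop:limits}
Each of the following can be consistent when a first-order variable is interpreted as $\two$ and inconsistent when it is interpreted as $\mathbf 3$:
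\begin{enumerate}
\item[(a)] a weighting with non-negative rational weights;
\item[(b)] a deterministically controlled wiring whose type is a union of three formulae.
\end{enumerate}
\end{restatable}

\section{Conclusion}

Causal consistency of classically controlled wirings is decided by a proof-net criterion that compares two wirings at a time and depends on neither the physical theory nor the size of the systems (Theorem~\ref{thm:main}). Once weights are allowed, these wirings account for all dinatural structure of $\caus\catc$ in this language (Theorem~\ref{thm:full}). Some questions remain:
\begin{itemize}
\item The criterion for weighted proof-nets is a linear system of exponential size. We have not determined the exact complexity of deciding whether it has a positive solution.
\item Proof-nets include processes with no definite causal order. It would be useful to identify the ones that can be realised with a dynamically chosen order.
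\item Control through $\times$ is classical. A complete criterion for coherent control, as in \cite{HT26,V22}, is outside the present language.
\end{itemize}

\appendix

\section{Proofs from Section \ref{sec:signs}}

\LemSplit*
\begin{proof}[Proof of Lemma~\ref{lem:split}]
Suppose an affine subspace $L$ contains a non-zero positive multiple $u'$ of the uniform state. We first note that $L$ is the affine hull of its positive elements. Given $v\in L$, use (A2) to find a positive $t$ with $v+tu'$ positive. Replacing $t$ by $t+1$ if necessary, assume $1+t\ne0$. Then $v'=(v+tu')/(1+t)$ is a positive element of $L$, and $v=(1+t)v'-tu'$.

\textit{Duals.} The effects of $\A$ are the positive elements of $e+(V^-)^*$. By flatness and the note above, this subspace is their affine hull.

\textit{Tensor and par.} By (A3), $\aff(c_{\A\otimes\B})$ is the affine hull of the product states, which is
\[
u_\A\otimes u_\B+V_\A^+\otimes V_\B^0+V_\A^0\otimes V_\B^++V_\A^+\otimes V_\B^+ .
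\]
This agrees with the sign rule for $\otimes$. The rule for $\parr$ follows by duality.

\textit{Seq.} The vector $(1\otimes\pi)h$ is independent of $\pi\in c_\B^*$ iff $h$ has no component in $V_A\otimes V_\B^-$. So the states of $\A<\B$ are the positive elements of
\[
u_\A\otimes u_\B+V_\A^+\otimes V_\B^0+V_A\otimes V_\B^+ .
\]
This subspace contains a multiple of the uniform state, so it is their affine hull.

In all three cases the summands of non-zero sign span $\ker(e_\A\otimes e_\B)$.
\end{proof}

\LemOrder*
\begin{proof}[Proof of Lemma~\ref{lem:order}]
The map \eqref{eq:j} has the positive left inverse
\[
\delta_0\otimes h_0+\delta_1\otimes h_1\mapsto\big((1\otimes e_\B)h_0,\ (e_\A\otimes1)h_1\big),
\]
and likewise with $\delta_k^*$. Put $\mathbf C=\A\parr\B$. By Lemma~\ref{lem:split}, $\two<\mathbf C=\two\otimes\mathbf C$, whose states are affinely generated by the $\delta_k\otimes h$ with $h\in c_{\mathbf C}$. Similarly $\two^*<\mathbf C=\two^*\parr\mathbf C$, whose states are the $\delta_0^*\otimes h_0+\delta_1^*\otimes h_1$ with $h_0,h_1\in c_{\mathbf C}$. Product states are states of $\mathbf C$, and marginals of states of $\mathbf C$ are states. Hence \eqref{eq:j} and its left inverse are causal in both cases. By functoriality, $j$ is causal with a causal left inverse, so $x$ is a state iff $jx$ is.

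By Lemma~\ref{lem:split} and (A3), $jx$ is a state iff its component of total sign $0$ is the base state and its components of total sign $-$ vanish. The total sign is $0$ only for the zero assignment. The orders of the multiplicative expression $\widehat{\mathbf F}$ are exactly the orders $\prec_s$ of $F$. So it remains to show, for multiplicative expressions, that the total sign is not $+$ iff under some orientation each $+$ event is below a $-$ event.

This is clear for leaves, and we proceed by induction. For $G\parr H$, both conditions hold iff they hold for $G$ and for $H$. For $G<H$, both reduce to $G$ if the assignment is zero on $H$. Otherwise both reduce to $H$, since a $-$ event of $H$ is above all of $G$. For $G\otimes H$, use $a\otimes b=\min\big((a<b),(b<a)\big)$.
\end{proof}

\section{Proofs from Section \ref{sec:logic}}

\PropLinear*
\begin{proof}[Proof of Proposition~\ref{prop:linear}]
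View $V_{\two^*}$ as the functions of a bit $c_i$. Then $V^0$ consists of the constants and $V^-$ is spanned by $c_i$. So $j\sem w$ is a vector-valued multilinear polynomial in the setting $c$. Its monomial $\prod_{i\in D}c_i$ has sign $-$ at the controls in $D$ and sign $0$ at the others.

By \eqref{eq:j}, $j\sem\lambda$ vanishes at $c$ unless $\lambda$ lies on $c$. In that case it is the product of a cup on each link, $\delta_1$ on each exhibited choice, and base states on all other literals and choices.

For each variable fix ordered bases of $V^+$ and $V^-$, and use the dual bases for its negation. For an arc $m\to o$, let $\gamma_{m\to o}=\sum_kv_k^*\otimes v_k$, where $(v_k)$ is the basis of $V^+$ at $o$ and $(v_k^*)$ is the dual basis of $V^-$ at $m$. The cup on a link is the product of the two base states, plus one term $\gamma$ for each direction of the link that is an arc. No term is missed, since $V^+=0$ at a first-order input. Also $\delta_1=\delta_0+(\delta_1-\delta_0)$. Expanding the products gives
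\[
j\sem w=\sum_\xi f_\xi\otimes t_\xi ,
\]
where $t_\xi$ has $\gamma$ on the arcs of $\xi$, $\delta_1-\delta_0$ on its choices, and base states elsewhere. The vector $t_\xi$ has sign $+$ at tips, $-$ at tails, and $0$ elsewhere.

The components that must vanish in Lemma~\ref{lem:order} therefore correspond to feedback pairs, up to $\approx$. Feedback pairs are closed under enlarging $D$, and $\Delta_Df=0$ iff $f$ has no monomial divisible by $\prod_{i\in D}c_i$. Moreover $(\emptyset,D)$ is a feedback pair for every $D\neq\emptyset$. Hence $w$ is consistent under $\Phi$ iff (W1) holds and
\begin{equation}\label{eq:exact}
\sum_{\xi'\approx\xi}\Delta_Df_{\xi'}\otimes t_{\xi'}=0\quad\text{for every feedback pair }(\xi,D).
\end{equation}
This proves (a), because being a feedback pair is invariant under $\approx$.

For (b), take the coefficient in \eqref{eq:exact} of the product basis vector that has the first basis vector at every tip and tail, and base states elsewhere. These vectors exist because $\Phi$ is FO-respecting. The coefficient is $1$ in every $t_{\xi'}$, which gives (W2$'$).

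For (c), number the arcs of $\xi$ and instead use the $k$th basis vector at both ends of the $k$th arc. The coefficient is now $1$ in $t_\xi$ and $0$ in the other $t_{\xi'}$, which gives (W2).
\end{proof}

For Proposition~\ref{prop:sets} we need two lemmas. As $K$ has characteristic $0$, we may compute in $\mathbb Z$. In particular, (W1) for a set of linkings is the same as (N1). Under (N1), each $f_\xi$ is the product of the $\{0,1\}$-valued functions $f_\alpha$ for $\alpha\in\xi$.

Let $D\neq\emptyset$, let $Q=\{0,1\}^D$, and let $g=(g_i)_{i\in D}$ be a tuple of functions $Q\to\{0,1\}$. Put
\[
T_E(g)=\Delta_E\prod_{i\in E}g_i\qquad(E\subseteq D).
\]
Then $T_\emptyset(g)=1$, $T_E(g)$ is linear in each $g_i$ with $i\in E$, and $T(g):=T_D(g)$ is a constant integer. Call $g$ \textit{locally consistent} if $T_E(g)=0$ for all $\emptyset\ne E\subsetneq D$. The next lemma is a form of the parity lemma of \cite{BG17}.

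\begin{lemma}\label{lem:cube}
Let $g$ be locally consistent.
\begin{enumerate}
\item[(a)] The map $c\mapsto c+g(c)\bmod2$ is injective iff $T(g)=0$.
\item[(b)] Suppose $g'$ is also locally consistent and differs from $g$ only in coordinate $i$. If $T(g)$ and $T(g')$ are non-zero, then $g_i'=g_i$ or $g_i'=1-g_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(b)$ be the number of preimages of $b\in Q$. With brackets denoting indicators,
\[
[c_i+g_i(c)\equiv b_i]=[c_i=b_i]+(-1)^{b_i}(2c_i-1)\,g_i(c).
\]
Multiplying over $i$ and summing over $c$ gives
\[
N(b)=\sum_{E\subseteq D}(-1)^{\sum_{i\in E}b_i}\,T_E(g)(b)=1+(-1)^{\sum_ib_i}\,T(g).
\]
This proves (a). If $T(g)\neq0$, then $N\geq0$ forces $T(g)=\pm1$, so $N$ vanishes on one parity class. Thus $\sum_j(c_j+g_j(c))$ has constant parity. In (b) the same holds for $g'$, so $g_i-g_i'$ has constant parity.
\end{proof}

A \textit{$D$-face} is a set of settings obtained by fixing all bits outside $D$. We identify it with $\{0,1\}^D$.

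\begin{lemma}\label{lem:rigid}
Suppose $\theta$ satisfies (N1), and that (W2) holds for $D=\emptyset$ but fails in general. Then there are a feedback pair $(\xi,D)$ with $D\ne\emptyset$, an orientation $s$, a $D$-face $Q$, and marks $\alpha_i\in\xi$ for $i\in D$, with the following properties.
\begin{enumerate}
\item[(i)] For each $i\in D$ there is a sequence of marks of $\xi$ starting at $\alpha_i$. Its later members are arcs exhibited by $\lambda_c$ for all $c\in Q$. Under $\prec_s$, the tip of each member is below the tail of the next, and the last tip is below $i$.
\item[(ii)] There are distinct $c,c'\in Q$ such that, for each $i\in D$, we have $c_i\ne c_i'$ iff exactly one of $\lambda_c,\lambda_{c'}$ exhibits $\alpha_i$.
\item[(iii)] On $Q$ we have $\Delta_Df_\xi\neq0$, and $f_{\xi'}=0$ for every other $\xi'\approx\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a feedback pair $(\xi,D)$ violating (W2), with $|D|$ least and then $|\xi|$ least. Let $s$ be an orientation witnessing that it is a feedback pair. Let $Q$ be a $D$-face on which $\Delta_Df_\xi\ne0$. From now on all functions are restricted to $Q$.

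\textit{Step 1: a forest.} Give each $\alpha\in\xi$ a \textit{successor}: either an arc of $\xi$ whose tail is above the tip of $\alpha$, or an element of $D$ above that tip. If the successor map had a cycle $\zeta$, then $(\zeta,\emptyset)$ would be a feedback pair. This would give $f_\zeta=0$ and so $f_\xi=0$, which is false.

Hence $\xi$ is partitioned into sets $\xi_i$ according to the element $i\in D$ at which iterated successors end. Put $g_i=f_{\xi_i}$. For $\emptyset\ne E\subsetneq D$, the pair $(\bigcup_{i\in E}\xi_i,E)$ is a feedback pair. By minimality of $D$, the tuple $g$ is locally consistent, and $T(g)=\Delta_Df_\xi\ne0$.

No $g_i$ is constant. Indeed, $g_i=0$ gives $T(g)=0$, and $g_i=1$ gives $T(g)=\Delta_iT_{D\setminus\{i\}}(g)=0$. In particular each $\xi_i$ is non-empty.

\textit{Step 2: one varying mark per control.} Let $\alpha\in\xi_i$ be a mark that is not a successor, and put $h=f_{\xi_i\setminus\{\alpha\}}$. Deleting $\alpha$ from $(\xi,D)$, or from the pairs in Step 1, leaves feedback pairs. So the tuple $g[i:=h]$ is locally consistent, and its value of $T$ is $0$ by minimality of $\xi$.

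The function $h-g_i$ takes values in $\{0,1\}$. By linearity, $g[i:=h-g_i]$ is locally consistent and its value of $T$ is $-T(g)$. Lemma~\ref{lem:cube}(b) gives $h-g_i\in\{g_i,1-g_i\}$. Since $h-g_i$ vanishes wherever $g_i=1$, the first option is impossible, and so $h=1$.

Thus all marks of $\xi_i$ other than $\alpha$ are exhibited throughout $Q$, and $g_i=f_\alpha$ is not constant. It follows that $\alpha$ is the only mark of $\xi_i$ that is not a successor. Call it $\alpha_i$. Its iterated successors give (i), and Lemma~\ref{lem:cube}(a) gives (ii).

\textit{Step 3: no rewiring.} Suppose some $\lambda_c$ with $c\in Q$ exhibits a pattern $\xi'\approx\xi$ with $\xi'\ne\xi$. Every mark of $\xi$ other than the $\alpha_i$ is an arc exhibited by $\lambda_c$. A literal has only one partner, so all these arcs belong to $\xi'$. Hence $\xi'$ contains an arc $\beta$ from the tail of some $\alpha_l$ to the tip of some $\alpha_i$, with $l\ne i$. Put $k=f_\beta$. Then $k(c)=1$, and $kg_i=kg_l=0$ because links are disjoint.

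We claim that $T_E(g[i:=k])=0$ for every non-empty $E\subseteq D$.
\begin{itemize}
\item If $i\notin E$, this is local consistency of $g$.
\item If $i,l\in E$, it follows from $kg_l=0$.
\item If $i\in E$ and $l\notin E$, replace $\alpha_i$ by $\beta$ in $\bigcup_{p\in E}\xi_p$. The result is a pattern, since $\alpha_l$ is absent. It forms a feedback pair with $E$, since $\alpha_i$ is not a successor. The claim follows from minimality of $D$.
\end{itemize}
So $g[i:=g_i+k]$ is $\{0,1\}$-valued and locally consistent, with the same non-zero value of $T$ as $g$. By Lemma~\ref{lem:cube}(b), $g_i+k$ equals $g_i$ or $1-g_i$. The first contradicts $k(c)=1$, and the second fails wherever $g_i=1$. This proves (iii).
\end{proof}

\PropSets*
\begin{proof}[Proof of Proposition~\ref{prop:sets}]
All three conditions include (N1), so we assume it.

\textit{(2)$\Leftrightarrow$(3).} Clearly (W2) implies (W2$'$). Conversely, for $D=\emptyset$ the terms of (W2$'$) are non-negative integers, so each vanishes. If (W2) failed for some other $D$, Lemma~\ref{lem:rigid}(iii) would contradict (W2$'$).

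\textit{(N2) is equivalent to (W2) for $D=\emptyset$.} A simple cycle of $G_s(\lambda)$ must use a link, because $\prec_s$ is a strict order. Consecutive links on it are separated by order edges. So its directed links form a pattern $\xi$, exhibited by $\lambda$, such that $(\xi,\emptyset)$ is a feedback pair. Conversely, suppose $\lambda$ exhibits such a $\xi$. Extend its orientation to a switching that directs the arcs of $\xi$ as given. Passing repeatedly from a tip to a tail above it produces a cycle.

It remains to show that, given (N1) and (N2), condition (N3) is equivalent to (W2).

\textit{(N3)$\Rightarrow$(W2).} Suppose (W2) fails and apply Lemma~\ref{lem:rigid}. Extend $s$ to a switching that directs the arcs of $\xi$ as given. Put $\lambda=\lambda_c$ and $\lambda'=\lambda_{c'}$, which are distinct by (ii). By (N3), the set of toggled controls not reachable from a discrepancy in $G_s(\lambda,\lambda')$ is non-empty. By (N2), it has a member $i$ that is not reachable from any other member. Then no non-empty path to $i$ starts at a discrepancy or at a toggled control.

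As $c_i\neq c_i'$, we have $i\in D$, and exactly one of $\lambda,\lambda'$ exhibits $\alpha_i$. Let $o$ be the tip of $\alpha_i$. By (i), $o\prec_sy$ for a common event $y$ that equals $i$ or has a path to $i$ in $G_s(\lambda,\lambda')$. If $o$ is common, it is a discrepancy with a path to $i$. Otherwise $o$ belongs to just one of the linkings, so it lies inside a toggled additive vertex $t$. Then $t\prec_so\prec_sy$, so $t$ has a non-empty path to $i$. Both cases contradict the choice of $i$.

\textit{(W2)$\Rightarrow$(N3).} Suppose $\lambda\neq\lambda'$ and $s$ violate (N3), and let $D$ be the set of toggled controls. We can choose settings $c,c'$ that agree outside $D$, with $\lambda=\lambda_c$ and $\lambda'=\lambda_{c'}$. By (N1), $D\neq\emptyset$. The settings $c,c'$ are opposite corners of a $D$-face $Q$.

For each $i\in D$, choose a simple path in $G_s(\lambda,\lambda')$ from a discrepancy $d_i$ to $i$. Let $\alpha_i$ be $d_i$ itself if it is a choice. Otherwise let $\alpha_i$ be the arc to $d_i$ from its partner in $\lambda$. Let $\xi_i$ consist of $\alpha_i$ and the directed links on the path, and let $g_i$ be the restriction of $f_{\xi_i}$ to $Q$. Both linkings exhibit the links on the path, and exactly one exhibits $\alpha_i$. So $g_i(c)\ne g_i(c')$ for all $i\in D$, and therefore $c+g(c)\equiv c'+g(c')$.

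Now let $\emptyset\neq E\subseteq D$. All arcs in $\bigcup_{i\in E}\xi_i$ are links of $\lambda$, and the shared ones are directed by $s$. So this set fails to be a pattern only if two of the $\alpha_i$ are the two directions of one link. Delete one arc from each such pair, which does not change the product of the indicators. Every remaining tip is below the tail of a shared link on its path, or below an element of $E$. We thus have a feedback pair, and (W2) gives $T_E(g)=0$. By Lemma~\ref{lem:cube}(a), the map $b\mapsto b+g(b)$ is injective on $Q$, a contradiction.
\end{proof}

\ThmMain*
\begin{proof}[Proof of Theorem~\ref{thm:main}]
A proof-net satisfies (W1) and (W2) by Proposition~\ref{prop:sets}, so it is consistent by Proposition~\ref{prop:linear}(a). A consistent set satisfies (W1) and (W2$'$) by Proposition~\ref{prop:linear}(b), so it is a proof-net by Proposition~\ref{prop:sets}.
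\end{proof}

\ThmFull*
\begin{proof}[Proof of Theorem~\ref{thm:full}]
Maps slide along cups, and causal maps between first-order objects preserve the unique effect. So by Proposition~\ref{prop:linear}(a), each weighted proof-net gives a dinatural family.

Conversely, let $\eta$ be a dinatural family, and fix a resolution. Let $P$ be its set of literals of the form $X$, and $M$ its set of literals of the form $X^*$. View the corresponding summand of $\eta_\Phi$ as a linear map $\zeta_\Phi$ from the spaces of the variables of $M$ to those of $P$. Dinaturality, applied one variable at a time, says that $\zeta$ is natural in $\Phi$.

Let $\Omega(X)$ be the classical object with one point for each literal $X^*$ in $M$ and one extra point $\star_X$. Write
\[
\zeta_\Omega\Big(\bigotimes_{m\in M}\delta_m\Big)=\sum_\phi w_\phi\bigotimes_{o\in P}\delta_{\phi(o)} ,
\]
where $\phi$ ranges over the maps sending each $o\in P$ to a point of its variable. Each $w_\phi$ is a matrix entry of a positive map, so it is a positive scalar. For any $\Phi$, choose a state $a_p$ of the appropriate $\Phi(X)$ for each point $p$. Their copairings are causal maps $\Omega(X)\to\Phi(X)$, so naturality gives
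\begin{equation}\label{eq:yoneda}
\zeta_\Phi\Big(\bigotimes_{m\in M}a_m\Big)=\sum_\phi w_\phi\bigotimes_{o\in P}a_{\phi(o)} .
\end{equation}

Take $\Phi$ classical with two points $\delta_p,\delta_p'$ for each $p$. Fix one point $p$, put $a_p=t\delta_p+(1-t)\delta'_p$ for $t\in\{0,\frac12,1\}$, and put $a_q=\delta_q$ for $q\neq p$. The coefficient of $\bigotimes_o\delta_{\phi(o)}$ on the right of \eqref{eq:yoneda} is $w_\phi t^{|\phi^{-1}(p)|}$. The left side is affine in $t$ if $p\in M$, and constant if $p$ is an extra point. Hence $w_\phi=0$ unless $\phi$ is an injection $P\to M$.

Suppose every $\Phi(X)$ is first-order. Then states span each space, so \eqref{eq:yoneda} shows that $\zeta_\Phi$ is the $w$-weighted sum of the wirings that join $o$ to $\phi(o)$ and discard the rest of $M$. For general $\Phi$, let $e$ be the multiple of discarding that is an effect of $\Phi(X)$. The identity is causal from $\Phi(X)$ to the first-order object with states $\{e\}^*$. By naturality, the same description of $\zeta_\Phi$ holds.

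In particular, $\zeta=0$ if some variable occurs more often in $P$ than in $M$. For a regular variable $X$, exchanging $X$ with $X^*$ and dualising $\Phi(X)$ gives another dinatural family. So $\zeta=0$ also if a regular variable occurs more often in $M$ than in $P$. Therefore every $\phi$ with $w_\phi\neq0$ is a bijection on regular literals, and so defines a linking.

Collecting all resolutions gives a weighting $w$ with $\eta_\Phi=\sem w^\Phi$. It is unique, since it can be read off at the interpretations $\Omega$. It is a weighted proof-net by Proposition~\ref{prop:linear}(c).

Finally, a proof-net has natural-number entries at classical interpretations. Conversely, if $\eta$ has such entries, then all weights are natural numbers. Every linking lies on some setting, so (W1) makes all weights $0$ or $1$. Proposition~\ref{prop:sets} then shows that $w$ is a proof-net.
\end{proof}

\section{Proofs from Section \ref{sec:discussion}}

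\PropCut*
\begin{proof}[Proof of Proposition~\ref{prop:cut}]
For any $\Phi$, the yanking equations show that the composite is the sum, over matching pairs, of $\sem{\lambda;\mu}^\Phi$ multiplied by a factor $\dim V_{\Phi(X)}$ for each loop of type $X$. The composite is a state, since causal maps compose.

Take $\Phi$ FO-respecting, so that each loop contributes a factor of at least $2$. By Proposition~\ref{prop:linear}(b), the total weight on each setting is $1$. So there are no loops, and no linking arises twice. Theorem~\ref{thm:main} shows that the resulting set is a proof-net.
\end{proof}

\ThmComplexity*
\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
By Theorem~\ref{thm:main}, inconsistency is certified by a setting violating (N1), or by a switching and one or two linkings violating (N2) or (N3). These certificates can be checked in polynomial time. The problem is already coNP-hard for balanced multiplicative formulae \cite[Corollary 4.10]{SK24}, \cite{NS23}.

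A proof-net has at most one linking per setting, and there are $2^{O(|F|^2)}$ switchings. So provability is in NEXP.

For hardness we use the NEXP-complete problem of deciding whether a graph on $\{0,1\}^n$, with edge relation given by a circuit $C(x,y)$, is $3$-colourable \cite{PY86}. Let $a$ and $b$ be pairs of bits. Using auxiliary bits $z$, build in polynomial time a CNF $\varphi(x,y,a,b,z)$ such that $\exists z.\,\varphi$ expresses
\[
a\neq11,\qquad b\ne11,\qquad x=y\Rightarrow a=b,\qquad C(x,y)\Rightarrow a\neq b .
\]
The graph is $3$-colourable iff there are functions $a(x)$ and $b(y)$ satisfying these conditions for all $x,y$.

Take regular variables $P_v,P_{\bar v}$ for each bit $v$ of $x,y,a,b$, and $R_k$ for each clause $k$. Define
\begin{align*}
A&=\Big(\bigparr_i(P_{\bar x_i}\times P_{x_i})\Big)<\Big(\bigparr_i(P_{\bar a_i}\oplus P_{a_i})\Big), &
L_\ell&=\bigparr_{k\ni\ell}(R_k\oplus I),
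\end{align*}
where $\ell$ is a bit or its negation, $k$ ranges over the clauses containing $\ell$, and an empty $\parr$ is $I$. Define $B$ like $A$, using $y$ and $b$. Put $H_v=(P_{\bar v}^*<L_{\bar v})\oplus(P_v^*<L_v)$ for the bits $v$ of $x,y,a,b$, and $H_v=L_{\bar v}\oplus L_v$ for the bits of $z$. Let
\[
F=(A\otimes B)\parr\bigparr_vH_v\parr\bigparr_kR_k^* .
\]
The $P$-literals force each $H_v$ to take the same branch as $A$ or $B$. Each $R_k^*$ must be linked to exactly one $R_k$. So a linking amounts to a satisfying assignment of $\varphi$ together with one true disjunct in each clause. The settings are the pairs $(x,y)$.

Call the events of $A\otimes B$ the \textit{core}. The only edges between the core and the rest are the links between $P_\ell$ and $P_\ell^*$. The only order edge into $P_\ell^*$ comes from the root of its $H_v$, which has no incoming edges. The order edges out of $P_\ell^*$ lead into $L_\ell$, from where only events of the formulae $L$ and the literals $R_k^*$ are reachable. So a path that leaves the core never returns.

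The core contains only order edges. Outside it, the only links are the $R$-links, whose ends have no outgoing order edges. Hence (N2) always holds.

A path entering the core in $G_s(\lambda,\lambda')$ starts at a common literal $P_\ell^*$ or at the root above it. That root is not toggled, and common $P$-literals always have the same partner. So such a path does not start at a discrepancy, and the only discrepancies in the core are toggled choices. A control is therefore reachable from a discrepancy iff it is above a toggled choice of the core.

Orient $A$ before $B$. Then the controls of $A$ are never reachable, and those of $B$ are reachable iff $a\ne a'$. So (N3) for this orientation says that $x=x'$ implies $a=a'$. The other orientation says that $y=y'$ implies $b=b'$. Thus $F$ has a proof-net iff the graph is $3$-colourable.
\end{proof}

\PropLimits*
\begin{proof}[Proof of Proposition~\ref{prop:limits}]
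Let $V=V_{\Phi(X)}$ and let $S_3$ permute the factors of $V^{\otimes3}$. The antisymmetriser $\Lambda=\sum_{\sigma\in S_3}\mathrm{sgn}(\sigma)\,\sigma$ is zero iff $\dim V\le2$.

(a) Consider $X^*\parr X^*\parr X^*\parr\big((X\parr X\parr X)<(I\times I)\big)$. Its states are the pairs $(h_0,h_1)$ of channels on three systems with $h_0=h_1$. Give weight $\frac13$ to each even permutation in branch $0$ and to each odd permutation in branch $1$. Then $h_0-h_1=\Lambda/3$, so the weighting is consistent iff $\dim V\leq2$.

(b) Let $H=X^*\parr X^*\parr X^*\parr X\parr X\parr X$, and take three controls $C_1,C_2,C_3$, each of the form $I\times I$. For $\{i,k,l\}=\{1,2,3\}$ let $U_i=(H\parr C_k\parr C_l)<C_i$, with the factors put in a common order. The states of $\Phi(U_i)$ are the families of channels $(h_c)_{c\in\{0,1\}^3}$ that do not depend on $c_i$.

A family of channels is a state of the union of the $\Phi(U_i)$ iff $\Delta_{\{1,2,3\}}h=0$. Necessity follows from (A3) by linearity. For sufficiency, the condition gives
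\[
h_c=\sum_{S\subsetneq\{1,2,3\}}(-1)^{|S|}\,h_{c\wedge S},
\]
where $c\wedge S$ sets the bits outside $S$ to zero. This is an affine combination of states of the $\Phi(U_i)$.

Now assign the three odd permutations to the settings with one bit equal to $1$, the three even permutations to those with two such bits, and the identity to $000$ and $111$. Then $\Delta_{\{1,2,3\}}h=-\Lambda$, so this wiring is consistent iff $\dim V\le2$.
\end{proof}

\end{document}
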